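\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{pp}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\title{Fermat-type equations of signature $(13,13,p)$ via a $7\times 7$ matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a proof that needs no computer of the theorem of Dieulefait and Freitas on the equations $x^{13}+y^{13}=Cz^p$, with $13\nmid x+y$, and $x^{26}+y^{26}=Cz^p$. The earlier proofs compute spaces of Hilbert cusp forms over $\Q(\sqrt{13})$ of dimension greater than a thousand. We show that the relevant forms are determined by their value at one vertex of a tree, and this replaces those computations by the determinant of a $7\times7$ matrix depending on three signs. The proof works for all primes $p\ge 47$.
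\end{abstract}

\section{Introduction}

The modular approach attaches a Frey curve to a solution of a Diophantine equation, deduces a congruence with a newform of known level, and then rules out the newforms of that level. Over totally real fields the last step is usually the expensive one. An early example is the work of Dieulefait and Freitas \cite{DF} on
\begin{equation}\label{main}
x^{13}+y^{13}=Cz^p
\end{equation}
for $p>4992539$. It rests on machine computations in two spaces of Hilbert cusp forms over $\Q(\sqrt{13})$, of dimensions about $1200$ and $4850$.

Several parts of that proof have since been improved. Modularity now follows from Freitas--Le Hung--Siksek \cite{FLS}, and irreducibility from Freitas--Siksek \cite{FS2}. Billerey, Chen, Dieulefait and Freitas \cite[\S7]{BCDF} sharpened the elimination, and with Demb\'el\'e \cite{BCDDF} they solved (\ref{main}) completely for $C=3$. In these works the newforms still come from Magma. The recent papers \cite{Fr} and \cite{Leg} avoid computing Hilbert newforms, but they treat other coefficients (multiples of an unspecified finite set of primes, and $C=1$, respectively) and only sufficiently large $p$. Our aim is to remove the machine from the proof of the theorem of \cite{DF}.

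A solution $(a,b,c)$ is \emph{primitive} if $\gcd(a,b)=1$ and \emph{non-trivial} if $abc\ne0$.

\begin{defin}
A primitive solution of (\ref{main}) belongs to the \emph{first case} if $13\nmid a+b$.
\end{defin}

We keep the Frey curve of \cite{DF}, and twist it so that inertia at $13$ acts through a group of order $3$. After lowering the level we pass to the Hamilton quaternions, keeping track of the local components at $2$ and $13$. The newform becomes a function on the tree of $\mathrm{PGL}_2(\Q_3)$, on which five explicit quaternions act with at most two orbits of vertices. The Hecke relation at two adjacent vertices then shows that, up to conjugation, at most four newforms can occur, and we exhibit four elliptic curves which account for them. Counting points on these curves gives the result.

\begin{tm}\label{T}
Let $d\in\{3,5,7,11\}$, let $\gamma\neq0$ be an integer with no prime factor congruent to $1$ modulo $13$, and let $p\ge47$ be a prime. Then:
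\begin{itemize}
\item[(I)] No non-trivial primitive solution of $x^{13}+y^{13}=d\gamma z^p$ belongs to the first case.
\item[(II)] Every primitive solution of $x^{26}+y^{26}=10\gamma z^p$ is trivial.
\end{itemize}
\end{tm}

\begin{rem}
In \cite{DF} the first case is defined by $13\nmid c$. This is identified with $13\nmid a+b$ at the end of \S2 there, and only the latter condition is used. By Lemma \ref{elem} below, $13\nmid c$ does imply $13\nmid a+b$ unless $13^2\mid\gamma$. For $13^2\mid\gamma$, the wording with $13\nmid c$ would assert the whole second case as well, since the power of $13$ in $c^p$ can be moved into $\gamma$. That assertion is proved neither in \cite{DF} nor here. Part (II) is not affected.
\end{rem}

The general tools are not new. For the use of definite quaternion algebras see \cite{DV}, and for forms with prescribed local types see \cite{We}. Inertial types are carried along congruences in \cite{BCDF,Leg}, and Frey curves are separated by Hasse invariants in \cite{Fr}. Our contribution is the argument of Sections \ref{quat} and \ref{matrix}, which takes the place of the computation of newforms.

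\section{Reduction to a second equation}

Write $x^{13}+y^{13}=(x+y)\phi(x,y)$. The following lemma is classical.

\begin{lemma}\label{elem}
Let $a,b$ be coprime integers. A prime $l\ne13$ dividing $\phi(a,b)$ satisfies $l\nmid a+b$ and $l\equiv1\pmod{13}$. The exponent of $13$ in $\phi(a,b)$ is $1$ if $13\mid a+b$, and $0$ otherwise.
\end{lemma}
\begin{proof}
With $t=a+b$ we have $\phi(a,b)\equiv13a^{12}-78a^{11}t \pmod{t^2}$ and $\phi(a,b)\equiv t^{12}\pmod{13}$. This gives the last claim and shows that $l\nmid t$. Hence $-a/b$ has order $13$ modulo $l$.
\end{proof}

Since $\phi(a,b)>0$, a non-trivial primitive solution of (\ref{main}) with $C=d\gamma$ or $C=10\gamma$ satisfies
\begin{equation}\label{second}
\phi(a,b)=c_0^p\quad\text{or}\quad\phi(a,b)=13c_0^p,\qquad c_0\in\Z,
\end{equation}
together with $d\mid a+b$ or $10\mid a+b$, respectively. So Theorem \ref{T} is a consequence of the next statement.

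\begin{tm}\label{T2}
Let $p\geq47$ be a prime and let $a,b$ be coprime integers satisfying (\ref{second}).
\begin{itemize}
\item[(i)] If $d\mid a+b$ for some $d\in\{3,5,7,11\}$, then $13\mid a+b$.
\item[(ii)] If $a$ and $b$ are squares, then $10\nmid a+b$.
\end{itemize}
\end{tm}

\section{The Frey curves}

Let $F=\Q(w)$ with $w^2=13$, and let $s=(w-1)/2$, so that $s^2=3-s$. The ring of integers is $\OO=\Z[s]$, the unit $u=s+2$ has norm $-1$, and the narrow class number is $1$. We write $N$ for the norm, and a bar over an ideal or a curve for its conjugate. The primes $2,5,7,11$ are inert, and the primes above $3$ are $\fq=(s+1)$ and $\bar\fq=(s)$.

Put $\theta_n=2\cos(2\pi n/13)$ and take $w>0$. For $U,V\in\OO$ consider
\[
E_{U,V}:\ y^2=G(x)=(x+\theta_1U+\theta_6V)(x+\theta_3U+\theta_5V)(x+\theta_4U+\theta_2V).
\]
Expanding, $G=x^3+A_2x^2+A_4x+A_6$, where
\begin{gather*}
A_2=sU-(s+1)V,\qquad A_4=-U^2+(2s-1)UV-V^2,\\
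A_6=(1-s)U^3+(4-s)U^2V-(3+2s)UV^2+(2+s)V^3 .
\end{gather*}
The differences of the roots of $G$ are, up to sign, $(\theta_3-\theta_4)(U-(1+\theta_1)V)$ and its conjugates over $F$. The invariants are $c_4=16wh$, $c_6=-32wg$ and $\Delta=16\cdot13\,\Psi^2$, where
\begin{align*}
h&=sU^2-3UV+(s+1)V^2,\\
g&=(4s-3)U^3+9(s-1)U^2V-18UV^2+(4s+7)V^3,\\
\Psi&=\textstyle\prod_{n=1,3,4}(U-(1+\theta_n)V)=U^3-(s+3)U^2V+(2s+2)UV^2-V^3 .
\end{align*}
Multiplying $(U,V)$ by $t$ twists the curve by $t$.

Let $\chi$ be the quadratic character of $G_F$ defined by the quartic subfield of $\Q(\zeta_{13})$. Its only ramified prime is $(w)$, and $\chi(\fl)=1$ exactly when $N\fl\equiv1,3,9\pmod{13}$. So $\chi$ is $1$ at the primes above $3$, and $-1$ at those above $5,7,11,17$. We put
\[
E^*_{U,V}=E_{U,V}\otimes\chi\quad\text{if } w\nmid\Psi,\qquad E^*_{U,V}=E_{U,V}\quad\text{if } w\mid\Psi .
\]

\begin{pp}\label{cond}
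Let $U,V$ be coprime, with $13\nmid\Psi$ and $(U,V)\equiv(1,0)$, $(3,1)$ or $(1,2)\pmod 4$. Put $e=3,3,2$, respectively. Then $E^*_{U,V}$ has conductor
\[
2^e\cdot13\prod_{\fl\mid\Psi,\ \fl\ne(w)}\fl .
\]
On the Tate module, inertia at $(w)$ acts through a group of order $3$. Inertia at $2$ acts through a group of order dividing $24$, and of order $3$ if $e=2$.
\end{pp}
\begin{proof}
Modulo a prime $\fl\nmid26$ dividing $\Psi$ exactly two roots of $G$ coincide, so the reduction is multiplicative. At $(w)$ we have $v(c_4)>0$ and $v(\Delta)=2$ or $4$. Hence inertia acts on $E_{U,V}$ through a cyclic group of order $6$ or $3$, and in the first case the twist by $\chi$ lowers the order to $3$.

At $2$ we have $v(\Delta)=4$ and the $j$-invariant is integral, so the image of inertia is a subgroup of $\mathrm{SL}_2(\F_3)$. We apply Tate's algorithm \cite[IV.9]{Si} after the shift $x\mapsto x+1$, which gives $b_6=4G(1)$ and $b_8=4(A_2+3)G(1)-G'(1)^2$:
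\[
\begin{array}{c|ccc}
(U,V)\bmod4&G(1)\bmod 4&G'(1)\bmod4&b_8/4\bmod2\\ \hline
(1,0)&1&2s+2&1\\
(3,1)&s^2&2s&s^2\\
(1,2)&1&2s&0
\end{array}
\]
Since $G(1)$ is an odd square modulo $4$, the type is not II and $8\nmid b_6$. The types are therefore III, III, IV, and the conductor exponents are $3,3,2$. In the last case the action is tame, so its order is $3$.
\end{proof}

From now on $a,b,p$ are as in Theorem \ref{T2}. Let $\delta=1$ if $ab\equiv0,3\pmod4$ and $\delta=-1$ otherwise, and set
\begin{equation}\label{frey}
(U,V)=\delta\,(a^2-ab+b^2,\,-ab),\qquad E=E^*_{U,V}.
\end{equation}
Up to a twist, $E$ is the Frey curve of \cite{DF}. The factors of $\Psi$ are $\delta(a^2+\theta_nab+b^2)$, so $N\Psi=\phi(a,b)$, and $\Psi$ is coprime to its conjugate away from $13$. Thus $w\mid\Psi$ if and only if $13\mid a+b$, and Proposition \ref{cond} applies. We have $e=2$ only when $ab\equiv2\pmod 4$, and then $\delta=-1$. By (\ref{second}), $p$ divides the valuation of the minimal discriminant at every prime not dividing $26$. By Lemma \ref{elem}, $E$ has good reduction above $3,5,7,11,17$.

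Counting points over $\F_3$ for $(U,V)=(1,0),(0,1),(1,-1)$ gives
\begin{equation}\label{at3}
(a_\fq(E),a_{\bar\fq}(E))=
\begin{cases}
\delta\,(-1,-3)&\text{if }3\mid ab,\\
\delta\,(-3,-1)&\text{if }3\mid a+b,\\
\delta\,(-1,1)&\text{if }3\mid a-b.
\end{cases}
\end{equation}
In particular, one of these two traces is $1$ when $e=2$.

At a good prime above $l\ge5$, the trace of $E_{U,V}$ is congruent modulo $l$ to the norm to $\F_l$ of the Hasse invariant. This is the coefficient of $x^{l-1}$ in $(x^3-whx/3+wg/27)^{(l-1)/2}$. Explicitly,
\begin{equation}\label{hasse}
\begin{gathered}
a_5\equiv2N(h)\pmod 5,\qquad a_7\equiv2N(g)\pmod 7,\qquad a_{11}\equiv N(hg)\pmod{11},\\
a_\fl\equiv9h^4+7whg^2\pmod\fl\quad\text{for }\fl\mid17 .
\end{gathered}
\end{equation}

We will compare $E$ with the four curves $Z_n=E^*_{U,V}$ of Table \ref{four}. By Proposition \ref{cond} they have conductor $8\cdot13$. The first three come from $(a,b)=(1,0),(1,-1),(1,1)$. Note that $Z_1$ and $Z_3$ include the twist by $\chi$.

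\begin{table}[ht]
\[
\begin{array}{c|c|ccc|rr|rrr}
&(U,V)&\Psi&h&g&a_\fq&a_{\bar\fq}&a_5&a_7&a_{11}\\ \hline
Z_1&(1,0)&1&s&4s-3&-1&-3&1&-2&-4\\
Z_2&(3,1)&w/u&10s-8&193s-209&-3&-1&-2&3&-4\\
Z_3&(-1,1)&-u^2&2s+4&9s+19&1&-1&-2&1&-3\\
Z_4&(4s-7,\,8-4s)&-wu^3&53s-32&2160s-2287&-1&1&1&1&-3
\end{array}
\]
\caption{The curves $Z_n$. For $l=5,7,11$ the trace $a_l$ is given modulo $l$.}\label{four}
\end{table}

\section{The Galois representations attached to $E$}

\subsection{Modularity}

By a newform we mean a Hilbert newform over $F$ of parallel weight $2$ and trivial character. We use three general theorems.
\begin{itemize}
\item[(A)] Every elliptic curve over $F$ is attached to a newform whose level is its conductor \cite{FLS}.
\item[(B)] Suppose that such a curve has irreducible mod $p$ representation, and that at each prime above $p$ it is semistable with $p\mid v(\Delta_{\min})$. Then that representation arises from a newform whose level is the conductor divided by the multiplicative primes with $p\mid v(\Delta_{\min})$. This is the level lowering of Fujiwara, Jarvis and Rajaei, in the form \cite[Theorem 7]{FS1}.
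\item[(C)] At primes not above $p$, the $p$-adic representation of a newform $f$ corresponds to the local component $\pi_{f,v}$ under the local Langlands correspondence \cite{Ca,Ta}.
\end{itemize}

\begin{defin}
A newform of level $2^e\cdot13$, with $e\in\{2,3\}$, is \emph{cubic} if its component at $(w)$, and also at $2$ when $e=2$, is a principal series $\pi(\mu,\mu^{-1})$ with $\mu$ of order $3$ on the units.
\end{defin}

\begin{lemma}\label{cubic}
Let $E^*_{U,V}$ and $e$ be as in Proposition \ref{cond}. A newform of level $2^e\cdot13$ which gives rise to the mod $p$ representation of $E^*_{U,V}$ is cubic. In particular the newforms of the $Z_n$ are cubic.
\end{lemma}
\begin{proof}
At a prime $v$ in question, the representation of the newform has conductor exponent $2$ and unramified determinant. It is tame, for otherwise inertia would fix no vector and the exponent would exceed $2$. So the characters of inertia are $\nu^{\pm1}$, of order dividing $Nv\pm1$, where $Nv=13$ or $4$. This order is prime to $p$, so it can be read modulo $p$ and equals $3$. As $3\mid Nv-1$, Frobenius preserves the two eigenlines. Now apply (C).
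\end{proof}

\subsection{Irreducibility}

The argument with a unit below is the usual one; compare \cite{FS2}.

\begin{pp}
The representation $\bar\rho_{E,p}$ is irreducible.
\end{pp}
\begin{proof}
Suppose it has diagonal characters $\psi_1,\psi_2:G_F\to\F_p^\times$. Inertia at $2$ acts through a group of order prime to $p$, hence by $\psi_1\oplus\psi_1^{-1}$. So $e$ is even, that is, $e=2$, and the $\psi_n^3$ are unramified at all primes not above $p$. At a prime above $p$ the curve is semistable, so one $\psi_n$ is trivial on inertia and the other is cyclotomic \cite[\S\S1.11--1.12]{Se}.

If both characters ramify above $p$, then $p$ splits and $\psi_1^3$ ramifies at just one prime $\fp$. The reciprocity law applied to $u^2$ gives $\fp\mid u^6-1=36u^3$, which is false. So we may assume that $\psi_1^3$ is unramified at every prime, hence trivial. At a prime above $3$ where $E$ has trace $1$, the value of $\psi_1$ on Frobenius is then a common root of $x^3-1$ and $x^2-x+3$. Their resultant is $36$, a contradiction.
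\end{proof}

By (A), (B) and Lemma \ref{cubic}, there are a cubic newform $f$ of level $2^e\cdot13$ and a prime $\fP\mid p$ such that
\begin{equation}\label{cong}
\bar\rho_{E,p}\cong\bar\rho_{f,\fP}.
\end{equation}

\section{Eliminating the newforms}

\subsection{Five quaternions}\label{quat}

Let $B$ be the algebra of Hamilton quaternions over $F$, with basis $1,i,j,k$, and let $R$ be the $\OO$-span of the Hurwitz order. Since $2$ is inert, $B$ splits at every finite prime. We have $R_v\cong M_2(\OO_v)$ for $v\ne2$, and $R_2\cong\left(\begin{smallmatrix}\OO_2&\OO_2\\2\OO_2&\OO_2\end{smallmatrix}\right)$. The radical of $R_2$ is $P=(1+i)R_2$, and $P^2=2R_2$.

Let $\Gamma\subset B^\times$ be generated by $i$, $j$ and
\[
m_1=-si+j+k,\qquad m_2=i-sj+k,\qquad m_3=i+j-sk .
\]
Each $m_n$ has reduced norm $5-s=(s+1)^3/u$, so $\Gamma\subset R_v^\times$ for all $v\neq\fq$. The group $\Gamma$ acts on the $4$-regular tree of $B_\fq^\times\cong\mathrm{GL}_2(\Q_3)$. Let $x_0$ be the vertex fixed by $R_\fq^\times$.

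\begin{lemma}\label{tree}
There is a vertex $x_1$ such that the neighbours of $x_0$ are $x_1,ix_1,jx_1,kx_1$, and the neighbours of $x_1$ are $x_0,m_1x_1,m_2x_1,m_3x_1$.
\end{lemma}
\begin{proof}
The neighbours of $x_0$ correspond to the nilpotent lines of $R/\fq R$. These are spanned by $\pm i\pm j+k$, and conjugation by $1,i,j,k$ permutes them simply transitively. Let $x_1$ correspond to $i+j+k$.

We have $m_n\equiv i+j+k\pmod\fq$, and the norm of $m_n$ has valuation $3$. So the path from $x_0$ to $m_nx_0$ has length $3$ and passes through $x_1$. As $m_n^2$ is a scalar, $m_n$ reverses this path, and $m_nx_1$ is a neighbour of $x_1$ other than $x_0$. For $n\ne n'$ the product $m_nm_{n'}$ has trace $4s-2$, of valuation $2$, and norm of valuation $6>2\cdot2$. It therefore fixes no vertex, and $m_nx_1\neq m_{n'}x_1$.
\end{proof}

At $2$ we use the group $J=\OO_2^\times(1+P)$ and its quotient
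\[
J/\OO_2^\times(1+2R_2)\cong P/2R_2\cong\F_4^2 .
\]
The classes $[i],[j]$ of $i,j\in J$ form an $\F_4$-basis, and $[k]=[i]+[j]$. From
\[
m_3=(2-s)+(i-1)+(j-1)-s(k-1)
\]
we see that $m_3\in J$ and $[m_3]=s^{-1}(1+s)[k]=s[k]$. Likewise $[m_1]=s[i]$ and $[m_2]=s[j]$. Hence the characters of the quotient which are trivial on the line $\F_4[k]$ are the four characters $\tau=\tau_{\kappa,\eta}$ given by
\[
\tau(i)=\tau(j)=\kappa,\qquad\tau(m_1)=\tau(m_2)=\eta,\qquad\tau(k)=\tau(m_3)=1\qquad(\kappa,\eta=\pm1).
\]
The next lemma reflects the known fact that representations of conductor exponent $3$ are simple supercuspidal in the sense of \cite{GR}. We prove it directly.

\begin{lemma}\label{two}
Let $f$ be a cubic newform of level $2^e\cdot 13$. Then $\pi_{f,2}$ has a non-zero vector on which $J$ acts by some $\tau_{\kappa,\eta}$, with $(\kappa,\eta)=(1,1)$ if $e=2$ and $(\kappa,\eta)\ne(1,1)$ if $e=3$.
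\end{lemma}
\begin{proof}
A tame principal series has a non-zero vector fixed by $1+P$, which settles $e=2$. Let $e=3$. The group $K(m,n)=\left(\begin{smallmatrix}\OO_2^\times&2^m\OO_2\\2^n\OO_2&\OO_2^\times\end{smallmatrix}\right)$ is conjugate to $K(0,m+n)$. So, by the theory of the conductor \cite{Cas}, $K(1,2)$ fixes a vector $\xi\ne0$, while $K(0,2)$ and $K(1,1)$ fix none. Thus $\xi$ is a sum of eigenvectors for $P/2R_2$, and its averages over the upper and lower triangular lines $\ell^+,\ell^-\subset P/2R_2$ vanish. The character of any of these eigenvectors is therefore non-trivial on both $\ell^+$ and $\ell^-$.

Every character of $\F_4^2$ factors through an $\F_4$-linear form, so it is trivial on one of the five lines. Conjugation by the unit $(1+i+j+k)/2$ preserves $\ell^+$ and $\ell^-$ and permutes $\F_4[i],\F_4[j],\F_4[k]$ cyclically, so these are the other three lines. After applying a power of this unit to our eigenvector, its character is trivial on $\F_4[k]$.
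\end{proof}

At $(w)$, let $\omega$ be a primitive cube root of unity and let $\mu$ be the character of $\F_{13}^\times$ with $\mu(2)=\omega$. Identify the pure quaternions modulo $w$ with $\F_{13}^3$. Let $W$ be the space of complex functions $y$ on the cone
\[
\{z\in\F_{13}^3\setminus\{0\}:\ z_1^2+z_2^2+z_3^2=0\}\qquad\text{such that}\qquad y(tz)=\mu(t)y(z).
\]
It has dimension $14$, and $R_w^\times$ acts on it through conjugation. The cone is the set of non-zero nilpotent matrices, so $W$ is the principal series of $\mathrm{GL}_2(\F_{13})$ attached to $(\mu,\mu^{-1})$. It is self-dual and occurs in $\pi_{f,w}$ for every cubic $f$. We define two operators on $W$ and a polynomial:
\[
H=\eta m_1+\eta m_2+m_3,\qquad Q=1+\kappa i+\kappa j+k,\qquad D_{\kappa,\eta}(x)=\det(x^2-xH-Q).
\]
The sums are taken in $\mathrm{End}(W)$.

\begin{pp}\label{key}
Let $\lambda\in\mathbb{C}$. The number of cubic newforms $f$ such that $a_\fq(f)=\lambda$ and $\pi_{f,2}$ contains $\tau=\tau_{\kappa,\eta}$ is at most the order of vanishing of $D_{\kappa,\eta}$ at $\lambda$.
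\end{pp}
\begin{proof}
Let $\mathcal K=J\times\prod_{v\ne2}R_v^\times$, a subgroup of the finite ideles $\widehat B^\times$. By the Jacquet--Langlands correspondence \cite{JL}, $\bigotimes_{v<\infty}\pi_{f,v}$ is realized in the functions on $B^\times\backslash\widehat B^\times/\widehat F^\times$. So each $f$ in the statement gives a non-zero function
\[
\Phi:B^\times\backslash\widehat B^\times/\widehat F^\times\to W,\qquad
\Phi(\beta\alpha)=\tau(\alpha_2)\,\alpha_w^{-1}\Phi(\beta)\ \ (\alpha\in\mathcal K),\qquad T_\fq\Phi=\lambda\Phi ,
\]
and distinct newforms give linearly independent functions.

The reduced norm maps $\mathcal K$ onto $\widehat\OO^\times$, and $F$ has narrow class number $1$. Strong approximation \cite[Ch.~28]{Vo} therefore gives $\widehat B^\times=B^\times B_\fq^\times\mathcal K$. So any $\Phi$ with the displayed properties is determined by its restriction to $B_\fq^\times$, which is a function on the vertices of the tree. There $T_\fq$ is the sum over neighbours, and $\Phi(\alpha x)=\tau(\alpha)\,\alpha\Phi(x)$ for $\alpha\in\Gamma$. Lemma \ref{tree} now yields
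\[
\lambda\Phi(x_0)=Q\Phi(x_1),\qquad\lambda\Phi(x_1)=\Phi(x_0)+H\Phi(x_1).
\]
Hence $\Phi(x_1)$ lies in the kernel of $\lambda^2-\lambda H-Q$, and it determines $\Phi(x_0)$. It then determines $\Phi$, because $\Gamma x_0\cup\Gamma x_1$ is closed under taking neighbours and so contains every vertex. Finally, the dimension of the kernel is at most the order of vanishing of the determinant.
\end{proof}

\subsection{The matrix}\label{matrix}

Conjugation by a pure quaternion is the half-turn about it. Since $\mu(-1)=1$, we may use instead the reflection in the orthogonal plane. Thus $i,j,k$ each change the sign of one coordinate. As $s\equiv6\pmod w$, the element $m_3$ acts by
\[
z\longmapsto z+(2z_1+2z_2+z_3)\,(1,1,7),
\]
and $m_1,m_2$ act by the same formula with the coordinates permuted.

The exchange of $z_1$ and $z_2$ commutes with $H$ and $Q$, and it pairs off the $14$ lines of the cone. A function in its eigenspace of sign $\epsilon=\pm1$ is given by its values $y_1,\dots,y_7$ at
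\[
(1,5,0),\quad(0,8,1),\quad(0,5,1),\quad(3,9,1),\quad(-3,-9,1),\quad(-3,9,1),\quad(3,-9,1).
\]
For example, $m_3$ sends $(1,5,0)$ to $(0,4,6)=6\,(0,5,1)$, where the value is $\omega^2y_3$. The values of $m_ny$ at the seven points are
\[
\begin{array}{c|ccccccc}
m_1y&\omega y_3&\epsilon\omega^2y_2&\omega^2y_1&\epsilon\omega y_6&\epsilon y_4&\epsilon y_3&y_7\\
m_2y&\omega^2y_7&\epsilon\omega y_2&\epsilon y_6&\epsilon y_5&y_5&\epsilon\omega^2y_4&\omega y_1\\
m_3y&\omega^2y_3&\omega y_5&\omega y_1&\epsilon\omega^2y_7&\omega^2y_2&y_6&\epsilon\omega y_4
\end{array}
\]
On this eigenspace we therefore have
\[
H=\begin{pmatrix}
0&0&\omega^2+\eta\omega&0&0&0&\eta\omega^2\\
0&-\eta\epsilon&0&0&\omega&0&0\\
\omega+\eta\omega^2&0&0&0&0&\eta\epsilon&0\\
0&0&0&0&\eta\epsilon&\eta\epsilon\omega&\epsilon\omega^2\\
0&\omega^2&0&\eta\epsilon&\eta&0&0\\
0&0&\eta\epsilon&\eta\epsilon\omega^2&0&1&0\\
\eta\omega&0&0&\epsilon\omega&0&0&\eta
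\end{pmatrix},
\]
and $Q$ is block diagonal with blocks
\[
2+2\kappa\epsilon,\qquad(1+\kappa)\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad(1,1,\kappa,\kappa)^{t}\,(1,1,\kappa,\kappa).
\]
Put $S=x^4-2x^3-6x^2+10x+1$. Up to a power of $x$, the determinant of $x^2-xH-Q$ is as follows.
\[
\begin{array}{ccc|l}
\kappa&\eta&\epsilon&\\ \hline
+&+&+&(x+1)(x-3)(x^2-4)(x^2+2x-2)\,S\\
+&+&-&(x+1)(x-3)(x^2-4)\,S\\ \hline
+&-&+&(x-1)(x+3)(x^4-4x^3-x^2+10x+2)(x^4+2x^3-7x^2-8x+4)\\
+&-&-&(x+1)^2(x-1)^2(x+3)(x^2-8)(x^2-x-4)\\
-&+&+&(x+1)^2(x^2-3)^2(x^2-4x+2)\\
-&+&-&x^9-4x^8-9x^7+50x^6-5x^5-156x^4+125x^3+50x^2-40x+4\\
-&-&+&(x-1)(x+3)(x^2-2)\,S\\
-&-&-&x^9+2x^8-17x^7-34x^6+75x^5+158x^4-31x^3-106x^2-20x+4
\end{array}
\]
To expand it by hand, adjoin to the system $(x-H-Q/x)y=0$ the unknowns $y_8=(y_4+y_5+\kappa y_6+\kappa y_7)/x$ and $y_9=(1+\kappa)(y_2+y_3)/x$. The groups $\{y_2,y_5,y_9\}$, $\{y_1,y_7\}$ and $\{y_6\}$ can then be eliminated independently, leaving a $3\times3$ determinant. As a check, which the proof does not need, every irreducible factor above appears in the Hecke polynomial of level $8\cdot 13$ computed by Voight in \cite[Appendix B]{DF}.

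\begin{cor}\label{list}
Let $f$ be a cubic newform of level $2^e\cdot13$ and let $\fP\mid p$.
\begin{itemize}
\item[(a)] If $e=2$, then $a_\fq(f)\not\equiv1\pmod\fP$.
\item[(b)] If $e=3$, then $a_\fq(f)\not\equiv3\pmod\fP$.
\item[(c)] If $e=3$ and $a_\fq(f)\equiv-1\pmod\fP$, then $f$ is attached to $Z_1$, $\bar Z_2$, $\bar Z_3$ or $Z_4$.
\end{itemize}
\end{cor}
\begin{proof}
By Lemma \ref{two} and Proposition \ref{key}, $a_\fq(f)$ is zero or a root of a polynomial in the table. It is one of the first two if $e=2$, and one of the last six if $e=3$. The first two take the value $48$ at $1$. The last six take the values $-2496,\,768,\,-576,\,64,\,336,\,16$ at $3$. None of these is divisible by $p$, which proves (a) and (b).

With the factors $x+1$ removed, the last six take the values $64,\,112,\,28,\,-128,\,-48,\,16$ at $-1$. So in (c) we have $a_\fq(f)=-1$. The factor $x+1$ occurs four times in these six polynomials, so there are at most four such newforms. The four curves in (c) give four of them, and they are distinct by the columns $a_{\bar\fq}$ and $a_5$ of Table \ref{four}.
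\end{proof}

\subsection{End of the proof}

We return to the newform $f$ in (\ref{cong}). The conjugate of a cubic newform is cubic, so Corollary \ref{list} also holds at $\bar\fq$, with the conjugate curves in (c). By (\ref{at3}) and (a) we have $e=3$. By (b), neither trace in (\ref{at3}) is $3$, so one of them is $-1$. By (c), $f$ is attached to a curve $Z$ among the $Z_n$ and $\bar Z_n$. At the primes above $3,5,7,11,17$, the traces of $E$ and $Z$ are congruent modulo $p$ and differ by at most $44$, by the Hasse bound. They are therefore equal.

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Suppose that $d\mid a+b$ and $13\nmid a+b$, so that $E=E_{U,V}\otimes\chi$.

Let $d=5,7$ or $11$. Modulo $d$, the pair $(U,V)$ is $(3,1)$ times an element of $\F_d^\times$, which is a square in $\F_{d^2}$. Hence $a_d(E)=-a_d(Z_2)$, which is $2$, $-3$ or $4$ modulo $d$, respectively. This residue does not occur in the column $a_d$ of Table \ref{four}, a contradiction.

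Let $d=3$. Then (\ref{at3}) forces $Z=Z_2$ or $Z=\bar Z_1$. The traces of $E_{U,V}$ at the primes $\fl=(17,s+5)$ and $\bar\fl=(17,s-4)$ depend only on $a/b\in\mathbb P^1(\F_{17})$ up to inversion. They are at most $8$ in absolute value, so (\ref{hasse}) determines them:
\[
\begin{array}{c|rrrrrrrrrr}
a/b&0&1&-1&2&-2&3&-3&4&5&-5\\ \hline
a_\fl&-1&3&1&-3&7&-3&-1&-3&-3&5\\
a_{\bar\fl}&-5&7&-3&3&-3&5&-3&-7&3&5
\end{array}
\]
They must equal the traces of $Z\otimes\chi$. By the third and first columns, these are $(-1,3)$ if $Z=Z_2$ and $(-5,-1)$ if $Z=\bar Z_1$. Neither pair is a column of the table.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Suppose that $a,b$ are squares and $10\mid a+b$. By (i) we have $13\mid a+b$, so $E=E_{U,V}$ and $a_5(E)=a_5(Z_2)$. Also $a,b$ are odd squares, so $\delta=-1$ and one of the traces (\ref{at3}) is $1$. By Table \ref{four}, these two facts force $Z=Z_3$ or $\bar Z_3$. Hence $a_7(E)\equiv1\pmod7$.

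On the other hand, up to inversion $a/b$ is $0$, $1$ or $2$ modulo $7$. So $(U,V)$ is proportional to $(1,0)$, $(-1,1)$ or $(3,-2)$, and (\ref{hasse}) gives $a_7(E)\equiv2$, $-1$ or $-3\pmod 7$. This contradiction completes the proof of Theorem \ref{T2}, and with it that of Theorem \ref{T}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BCDDF} N. Billerey, I. Chen, L. Demb\'el\'e, L. Dieulefait, N. Freitas, Some extensions of the modular method and Fermat equations of signature $(13,13,n)$, \emph{Publ. Mat.} 67 (2023), 715--741.
\bibitem{BCDF} N. Billerey, I. Chen, L. Dieulefait, N. Freitas, A multi-Frey approach to Fermat equations of signature $(r,r,p)$, \emph{Trans. Amer. Math. Soc.} 371 (2019); arXiv:1703.06530.
\bibitem{Leg} N. Billerey, I. Chen, L. Dieulefait, N. Freitas, Legendre descent for generalized Fermat equations, arXiv:2612.35775.
\bibitem{Ca} H. Carayol, Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert, \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986).
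\bibitem{Cas} W. Casselman, On some results of Atkin and Lehner, \emph{Math. Ann.} 201 (1973).
\bibitem{DV} L. Demb\'el\'e, J. Voight, Explicit methods for Hilbert modular forms, arXiv:1010.5727.
\bibitem{DF} L. Dieulefait, N. Freitas, Fermat-type equations of signature $(13,13,p)$ via Hilbert cuspforms, arXiv:1112.4521.
\bibitem{Fr} N. Freitas, On Fermat-type equations of signature $(r,r,p)$, arXiv:2609.32509.
\bibitem{FLS} N. Freitas, B. Le Hung, S. Siksek, Elliptic curves over real quadratic fields are modular, \emph{Invent. Math.} 201 (2015).
\bibitem{FS1} N. Freitas, S. Siksek, The asymptotic Fermat's Last Theorem for five-sixths of real quadratic fields, \emph{Compos. Math.} 151 (2015), 1395--1415.
\bibitem{FS2} N. Freitas, S. Siksek, Criteria for irreducibility of mod $p$ representations of Frey curves, \emph{J. Th\'eor. Nombres Bordeaux} 27 (2015), 67--76.
\bibitem{GR} B. Gross, M. Reeder, Arithmetic invariants of discrete Langlands parameters, \emph{Duke Math. J.} 154 (2010).
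\bibitem{JL} H. Jacquet, R. Langlands, \emph{Automorphic forms on $\mathrm{GL}(2)$}, Lecture Notes in Math. 114, Springer, 1970.
\bibitem{Se} J.-P. Serre, Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques, \emph{Invent. Math.} 15 (1972).
\bibitem{Si} J. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, GTM 151, Springer, 1994.
\bibitem{Ta} R. Taylor, On Galois representations associated to Hilbert modular forms, \emph{Invent. Math.} 98 (1989).
\bibitem{Vo} J. Voight, \emph{Quaternion algebras}, GTM 288, Springer, 2021.
\bibitem{We} J. Weinstein, Hilbert modular forms with prescribed ramification, \emph{Int. Math. Res. Not.} (2009); arXiv:0801.4416.
\end{thebibliography}

\end{document}
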